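# A short proof of the Davenport–Wakin recovery theorem for multiband signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davenport and Wakin proved that a window of samples of a random multiband signal can be recovered, using a dictionary of modulated Slepian vectors, from random measurements taken at a rate proportional to the Landau rate. Their proof imports Slepian's eigenvalue asymptotics and two convergence theorems for greedy algorithms. We give a short, complete proof that imports none of these. Exponential eigenvalue clustering follows from a trace identity and multiplication by $(1+z)^m$. Convergence of both algorithms follows from one nearest-point inequality. The resulting theorem is somewhat stronger than the original.

## 1. The theorem

### Dictionary

Fix $N\ge1$ and $0<W<\frac12$. For $v\in\mathbb C^N$ put $\hat v(f)=\sum_{n=0}^{N-1}v[n]e^{-2\pi ifn}$, a function on $[-\frac12,\frac12]$. All norms of vectors and functions are $\ell^2$ or $L^2$ norms.

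For an interval $F\subset[-\frac12,\frac12]$, let $B_F$ be the $N\times N$ matrix with entries $\int_Fe^{2\pi if(m-n)}\,df$. Using Parseval's identity,

$$v^*B_Fv=\int_F|\hat v|^2,\qquad 0\preceq B_F\preceq I,\qquad \operatorname{tr}B_F=N|F|.\tag{1}$$

Let $\lambda_0\ge\dots\ge\lambda_{N-1}$ be the eigenvalues of $B_{[-W,W]}$. Its eigenvectors are the Slepian (DPSS) vectors.

Let $\Delta_1,\dots,\Delta_J\subset[-\frac12,\frac12]$ be intervals of length $2W$ with disjoint interiors. Modulation conjugates $B_{[-W,W]}$ to $B_{\Delta_j}$. For $1\le k\le N$, let the columns of $\Psi_j$ be orthonormal eigenvectors of $B_{\Delta_j}$ for $\lambda_0,\dots,\lambda_{k-1}$. The dictionary is $\Psi=[\Psi_1\ \cdots\ \Psi_J]$. Put

$$\mathcal E=\frac1{2W}\sum_{\ell\ge k}\lambda_\ell,\qquad \tau=1-\lambda_{k-1},\qquad \zeta=3\sqrt{J\tau}.$$

### Signal and measurements

An unknown set $S$ of $K\ge1$ bands is active. The signal $x\in\mathbb C^N\cong\mathbb R^{2N}$ is a centered Gaussian vector with

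$$\mathbb E\,xx^*=\frac1{2WK}\sum_{j\in S}B_{\Delta_j}.\tag{2}$$

This is the covariance of $N$ samples of the process in [DW], whose power spectrum is flat on the active bands. In their notation, $W=B_{\rm band}T_{\rm s}/2$. Note that $\mathbb E\|x\|^2=N$.

We observe $y=Ax$. The random $M\times N$ matrix $A$ is independent of $x$ and satisfies

$$\mathbb P\big(\,|\|Av\|^2-1|\ge t\,\big)\le4e^{-c_1(t)M}\qquad\text{for each unit vector }v.\tag{3}$$

For the normalized subgaussian matrices of [DW], this is the textbook Bernstein bound [Ve]. It defines the function $c_1>0$ in their statement, and it is all we assume about $A$.

### Algorithms

Given subspaces $X_1,\dots,X_J$, called *blocks*, write

$$X_T=\sum_{j\in T}X_j,\qquad \Sigma_s=\bigcup_{|T|\le s}X_T.$$

Let $\Pi_s(w)$ be any point of $\Sigma_s$ nearest to $w$. Given a matrix $\Phi$, start from $z_0=0$ and write $h_n=\Phi^*(y-\Phi z_n)$.

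- **IHT.** Set $z_{n+1}=\Pi_K(z_n+\mu h_n)$.
- **CoSaMP.** Choose $T,\Omega$ with $|T|\le K$, $|\Omega|\le2K$, $z_n\in X_T$ and $\Pi_{2K}(h_n)\in X_\Omega$. Let $\tilde z$ minimize $\|y-\Phi z\|$ over $z\in X_{T\cup\Omega}$. Set $z_{n+1}=\Pi_K(\tilde z)$.

In *signal space*, $\Phi=A$, the blocks are the ranges of the $\Psi_j$, and the estimate is $x_n=z_n$. In *coefficient space*, $\Phi=A\Psi$, the blocks are the $J$ coordinate blocks of $\mathbb C^{kJ}$, and the estimate is $x_n=\Psi z_n$.

### The statement of Davenport and Wakin

The main result of [DW] has two parts. Throughout, $\beta\in(0,1)$ and $\eta,\gamma>0$.

**[DW, Theorem 5.5].** *Suppose $0<\delta<0.2$, $\ 1+\delta\le1/\mu<1.5(1-\delta)$, and*

$$c_1(\delta/\sqrt2)\,M\ge4K\Big(k\log\frac{42}\delta+\log\frac{eJ}{2K}\Big)+\log\frac4\beta.\tag{4}$$

*Then the output of signal-space IHT satisfies*

$$\|x-x_{\rm out}\|^2\le\big(1+\kappa_1\sqrt{1+\eta}\big)^2(1+\gamma)K\mathcal E.$$

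For the second part, fix $\epsilon\in(0,1)$. Let $C_1,C_2,N_0$ be positive constants, the last two depending on $W$ and $\epsilon$, such that

$$1-\lambda_\ell\le\tau_0:=C_1e^{-C_2N}\qquad\text{for }\ell\le2NW(1-\epsilon),\ N\ge N_0.\tag{5}$$

The existence of such constants is part of what must be proved. In [DW] it is quoted from Slepian.

**[DW, Theorem 5.6].** *Suppose $N\ge N_0$, $\ k=2NW(1-\epsilon)$, $\ 0<\delta<0.1-6N\sqrt{\tau_0}$, and*

$$c_1(\delta/\sqrt2)\,M\ge8K\Big(k\log\frac{42}\delta+\log\frac{eJ}{4K}\Big)+\log\frac4\beta.\tag{6}$$

*Then the output of coefficient-space CoSaMP satisfies*

$$\|x-x_{\rm out}\|^2\le\Big(1+\kappa_2\sqrt{1+3N\sqrt{\tau_0}}\,\sqrt{1+\eta}\Big)^2(1+\gamma)(\epsilon+\tau_0)KN.$$

Each conclusion holds with probability at least

$$1-\beta-4e^{-c_1(\eta)M}-2e^{-\min(\gamma^2/c_2^2,\ \gamma/c_2)}.$$

Here $c_2$ is an unspecified universal constant. The constants $\kappa_1,\kappa_2$ are also unspecified and depend on the isometry constant and the stopping rule.

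### What we prove

**Theorem.** *Let $\delta\in(0,1)$ and suppose*

$$c_1(\delta/\sqrt2)\,M\ge4K\Big(k\log49+\log\frac{eJ}K\Big)+\log\frac4\beta.\tag{7}$$

*With probability at least $1-\beta-4e^{-c_1(\eta)M}-2e^{-3\gamma/8}$, the bound*

$$\|x-x_n\|\le2\rho^n\|x\|+\big(1+\kappa\sqrt{1+\eta}\big)\sqrt{(1+\gamma)\mathcal E}\tag{8}$$

*holds for all $n\ge0$ in each of the following cases.*

| | Algorithm | Condition | $\rho$ | $\kappa$ |
|---|---|---|---|---|
| (a) | signal-space IHT | $1+\delta\le1/\mu<1.5(1-\delta)$ | $2/3$ | $6$ |
| (b) | signal-space CoSaMP | $\delta\le0.1$ | $1/2$ | $14$ |
| (c) | coefficient-space CoSaMP | $\delta+2\zeta\le0.1$ | $1/2$ | $14\sqrt{1+\zeta}$ |

*Moreover, (5) holds with $C_1=1$ and $C_2=3\epsilon^2W^2$.*

Section 3 proves this theorem. Section 4 checks that it contains both statements of [DW].

## 2. Previous proofs and what is new

The proof in [DW] cites four results:

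- Slepian's estimate (5), obtained by asymptotic analysis of the differential equation for the eigenfunctions [Sl];
- Blumensath's theorem on IHT [Bl];
- the model-based CoSaMP theorem [BCDH], which builds on [NT];
- a subspace embedding lemma [BDDW].

It joins them using Karhunen–Loève approximation theorems, a coherence bound, Geršgorin's theorem and a tail bound for Gaussian quadratic forms. I know of no later proof of the whole theorem, but its two substantial ingredients have been revisited.

**Eigenvalue clustering.** Karnik, Romberg and Davenport [KRD] obtained explicit bounds from displacement rank and Zolotarev numbers. Gomez, Huber and Mayeli [GHM] extended these to several bands. At index $2NW(1-\epsilon)$ this method gives $e^{-cN/\log N}$, which falls short of (5).

For the continuous analogue, Kulikov [K1] proved exponential clustering for every $\epsilon$, using shifted Hermite functions and a disc packing. The sharp order of the exponent is in [K2]; see also [KL]. The proofs in [K1, K2] construct explicit concentrated functions and then show that they are quantitatively independent. So does the simpler windowed-sinc construction sketched in [K2].

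**Algorithms.** The shortest analyses I know are Foucart's [Fo; FR, Chapter 6], which treat IHT and CoSaMP separately. Signal-space CoSaMP was left open in [DW]. It was analyzed in [DNW], for blocks in [GN], and for unions of subspaces in [TG]. The standard CoSaMP analysis needs a separate argument that the selected support captures most of the error.

**The contribution of this paper is the proof.** It has two main simplifications.

1. *Clustering needs no explicit family of test functions.* The trace supplies a subspace of the right dimension with very weak concentration. One multiplication makes the concentration exponential and automatically preserves the dimension. This replaces Slepian's asymptotics by two paragraphs (Lemma 1).
2. *CoSaMP needs no support-identification argument.* Its least-squares space contains a projected gradient step, so the IHT inequality applies to it (Lemma 2).

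Several ideas are borrowed. Inequality (9) below is Foucart's IHT argument [Fo], and the pruning estimate is from [NT]. Lemma 3 is the usual net argument [BDDW, Ve]. Lemma 4 applies the in-band/out-of-band splitting of [DW] to whole blocks instead of pairs of columns.

Lemma 1 has two relatives. Kulikov [K2, §3] uses the trace of a smaller problem to bound eigenvalues in the opposite direction, and Barnett [Ba] uses window functions to bound an extreme singular value. I have not seen the argument of Lemma 1 itself elsewhere.

The theorem also removes a factor $K$ from the squared error of [DW], weakens the measurement condition, and includes case (b). I claim no priority for these by-products. See [ZW, AR] for later approximation bounds and [DNW, GN, TG] for case (b).

## 3. Proof

**Lemma 1 (clustering).** *Let $0<\epsilon<1$ and $m=\lfloor\epsilon N/2\rfloor$. For every integer $0\le\ell\le2NW(1-\epsilon)$,*

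$$1-\lambda_\ell\le\frac2{\epsilon^2W}\,e^{-7\epsilon W^2m}.$$

*Proof.* Consider the smaller problem with length $L=N-m$ and half-bandwidth $V=(1-\epsilon/2)W$. By (1), its eigenvalues $\lambda'_0\ge\dots\ge\lambda'_{L-1}$ lie in $[0,1]$ and have sum

$$2LV\ge2NW(1-\epsilon/2)^2\ge\ell+L\epsilon^2W/2.$$

In particular $\ell<L$. The sum is at most $\ell+L\lambda'_\ell$, so $\lambda'_\ell\ge\epsilon^2W/2$. The transforms of the first $\ell+1$ eigenvectors therefore span an $(\ell+1)$-dimensional space of polynomials $p$ in $e^{-2\pi if}$, of degree less than $L$, with

$$\int_{-V}^V|p|^2\ge\frac{\epsilon^2W}2\,\|p\|^2.$$

Put $q=\big(\frac{1+e^{-2\pi if}}2\big)^mp$. These $q$ form an $(\ell+1)$-dimensional space of polynomials of degree less than $N$, and $|q|=\cos^m(\pi f)\,|p|$. Since $\cos\pi f$ decreases in $|f|$ on $[-\frac12,\frac12]$,

$$\int_{|f|>W}|q|^2\le\cos^{2m}(\pi W)\,\|p\|^2,\qquad \|q\|^2\ge\cos^{2m}(\pi V)\,\frac{\epsilon^2W}2\,\|p\|^2.$$

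The min–max principle for $I-B_{[-W,W]}$ gives

$$1-\lambda_\ell\le\frac2{\epsilon^2W}\Big(\frac{\cos\pi W}{\cos\pi V}\Big)^{2m}.$$

Finally, $\log\frac{\cos\pi V}{\cos\pi W}=\int_{\pi V}^{\pi W}\tan t\,dt\ge\frac{\pi^2}2(W^2-V^2)\ge\frac{3\pi^2}8\epsilon W^2\ge\frac72\epsilon W^2$. ∎

Call $\Phi$ a *$\delta$-isometry* on a set if $\big|\|\Phi v\|^2-\|v\|^2\big|\le\delta\|v\|^2$ for every $v$ in that set.

**Lemma 2 (both algorithms).** *Take arbitrary blocks. Let $\Phi$ be a $\delta$-isometry on $\Sigma_{4K}$, and let $y=\Phi a+\xi$ with $a\in\Sigma_K$.*

- *If $1+\delta\le1/\mu<1.5(1-\delta)$, then IHT satisfies $\|z_n-a\|\le(2/3)^n\|a\|+6\|\xi\|$.*
- *If $\delta\le0.1$, then CoSaMP satisfies $\|z_n-a\|\le2^{-n}\|a\|+14\|\xi\|$.*

*Proof.* Suppose that $z,z_n,a$ lie in a sum $X$ of at most $4K$ blocks, and that $z$ is at least as close as $a$ to $z_n+\mu h_n$. Put

$$w=z_n+\mu h_n-a=(I-\mu\Phi^*\Phi)(z_n-a)+\mu\Phi^*\xi.$$

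Then $\|(z-a)-w\|\le\|w\|$, that is, $\|z-a\|^2\le2\operatorname{Re}\langle z-a,w\rangle$. The compression of $I-\mu\Phi^*\Phi$ to $X$ has norm at most $\theta=\max_\pm|1-\mu(1\pm\delta)|$. Also $\|\Phi(z-a)\|\le\sqrt{1+\delta}\,\|z-a\|$. Hence

$$\|z-a\|\le2\theta\|z_n-a\|+2\mu\sqrt{1+\delta}\,\|\xi\|.\tag{9}$$

For IHT, take $z=z_{n+1}$, which qualifies because $a\in\Sigma_K$. Here $\theta<\frac13$ and $\mu\sqrt{1+\delta}\le1$, so

$$\|z_{n+1}-a\|\le\tfrac23\|z_n-a\|+2\|\xi\|.$$

For CoSaMP, take $\mu=1$ and $z=z_n+\Pi_{2K}(h_n)\in X_{T\cup\Omega}$. This qualifies because $a-z_n\in\Sigma_{2K}$, and now $\theta=\delta\le0.1$. Let $Q$ be the orthogonal projection onto $\Phi X_{T\cup\Omega}$. Then $\Phi\tilde z=Q\Phi a+Q\xi$, and $Q\Phi a$ is at least as close as $\Phi z$ to $\Phi a$. So by (9),

$$\sqrt{0.9}\,\|\tilde z-a\|\le\|\Phi(\tilde z-a)\|\le\|\Phi(z-a)\|+\|\xi\|\le0.2\sqrt{1.1}\,\|z_n-a\|+3.2\|\xi\|.$$

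Since $\|z_{n+1}-\tilde z\|\le\|a-\tilde z\|$, we obtain

$$\|z_{n+1}-a\|\le2\|\tilde z-a\|\le\tfrac12\|z_n-a\|+7\|\xi\|.$$

Iterating the two recurrences from $z_0=0$ finishes the proof. ∎

In the next three lemmas the blocks are the ranges of the $\Psi_j$.

**Lemma 3 (embedding).** *Under (7), $A$ is a $\delta$-isometry on $\Sigma_{4K}$ with probability at least $1-\beta$.*

*Proof.* The set $\Sigma_{4K}$ is a union of at most $\binom JK^4\le(eJ/K)^{4K}$ subspaces, each of real dimension at most $8Kk$. In the unit sphere of each, take a maximal $\frac13$-separated set. Comparing volumes of balls of radii $\frac16$ and $\frac76$ shows that it has at most $7^{8Kk}=49^{4Kk}$ points. By (3), (7) and a union bound, with probability at least $1-\beta$ all these points $v$ satisfy $|\|Av\|^2-1|\le\delta/\sqrt2$.

Let $H$ be the compression of $A^*A-I$ to one of the subspaces. Take a unit eigenvector $u$ with eigenvalue $\pm\|H\|$, and a chosen point $v$ within $\frac13$ of $u$. The component of $v$ orthogonal to $u$ has squared norm at most $\frac19$. Thus $\delta/\sqrt2\ge|v^*Hv|\ge(\frac89-\frac19)\|H\|$, which gives $\|H\|\le\delta$. ∎

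**Lemma 4 (near-orthogonality).** *If $J\tau\le1$, then $\Psi$ is a $\zeta$-isometry on $\mathbb C^{kJ}$.*

*Proof.* Let $\alpha=(\alpha_1,\dots,\alpha_J)$ be a unit vector, and let $p_j$ be the transform of $\Psi_j\alpha_j$. By (1), $p_j$ has energy $\|\alpha_j\|^2$, of which at most $\tau\|\alpha_j\|^2$ lies outside $\Delta_j$.

Write $\sum_jp_j=g+b$ with $g=\sum_jp_j\mathbf 1_{\Delta_j}$. Disjointness of the bands gives $1-\tau\le\|g\|^2\le1$. The triangle inequality gives $\|b\|\le\sqrt\tau\sum_j\|\alpha_j\|\le\sqrt{J\tau}$. Hence $\|\Psi\alpha\|^2=\|g+b\|^2$ differs from $1$ by at most $2\sqrt{J\tau}+J\tau\le\zeta$. ∎

**Lemma 5 (model error).** *Let $P$ be the orthogonal projection onto $X_S$, and put $r=x-Px$. Then*

$$\mathbb P\big(\|r\|^2>(1+\gamma)\mathcal E\big)\le2e^{-3\gamma/8}.$$

*Proof.* For $j\in S$ we have $I-P\preceq I-\Psi_j\Psi_j^*$. So by (2),

$$\sigma:=\mathbb E\|r\|^2=\frac1{2WK}\sum_{j\in S}\operatorname{tr}\big((I-P)B_{\Delta_j}\big)\le\frac1{2W}\sum_{\ell\ge k}\lambda_\ell=\mathcal E.$$

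We may assume $\sigma>0$. Diagonalizing the real covariance of $r$ expresses $\|r\|^2/\sigma$ as a convex combination of squares of standard normal variables. By convexity, with $G$ standard normal,

$$\mathbb E\,e^{3\|r\|^2/(8\sigma)}\le\mathbb E\,e^{3G^2/8}=2.$$

Apply Markov's inequality. ∎

**Proof of the Theorem.** Apply Lemma 3, Lemma 5, and (3) conditionally on $x$. With the stated probability, $A$ is a $\delta$-isometry on $\Sigma_{4K}$ and

$$\|r\|\le\sqrt{(1+\gamma)\mathcal E},\qquad\|Ar\|\le\sqrt{1+\eta}\,\|r\|.$$

We have $y=APx+Ar$ and $\|x-x_n\|\le\|r\|+\|Px-x_n\|$. Cases (a) and (b) follow from Lemma 2 with $a=Px$ and $\xi=Ar$.

In case (c), $\zeta\le0.05$, so Lemma 4 applies. On vectors with at most $4K$ nonzero blocks, $A\Psi$ is then an isometry with constant $\delta+\zeta+\delta\zeta\le0.1$. Write $Px=\Psi a$ with $a$ supported on the blocks in $S$, so that $\|a\|\le\|x\|/\sqrt{1-\zeta}$. Lemmas 4 and 2 give

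$$\|Px-x_n\|\le\sqrt{1+\zeta}\,\|a-z_n\|\le2\cdot2^{-n}\|x\|+14\sqrt{1+\zeta}\,\|Ar\|,$$

and (8) follows.

Finally, $m\ge\epsilon N/2-1$ and $2e^{7\epsilon W^2}<12$. The bound in Lemma 1 is therefore at most $\frac{12}{\epsilon^2W}e^{-3.5\epsilon^2W^2N}$. This proves (5) with

$$C_1=1,\qquad C_2=3\epsilon^2W^2,\qquad N_0=\Big\lceil\frac2{\epsilon^2W^2}\log\frac{12}{\epsilon^2W}\Big\rceil.\qquad∎$$

## 4. The original statements follow

**Measurements and probability.** For $\delta<0.2$ we have $k\log(42/\delta)\ge k\log49+\log4$. Hence each of (4) and (6) implies (7). Our probability bound implies theirs with $c_2=8/3$.

**Stopping.** As in [Bl], stop once the geometric term has fallen to the level of the noise, say at any $n$ with $2\rho^n\|x\|\le\sqrt{\mathcal E}$. If $\mathcal E=0$, take the limit, as one must in [DW] too. The first term of (8) is then absorbed by replacing $\kappa$ with $\kappa+1$.

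**Theorem 5.5** is now case (a), with $\kappa_1=7$ and without the factor $K$.

**Theorem 5.6.** Let $C_1,C_2,N_0$ be *any* constants for which (5) holds, so that $\tau\le\tau_0$. Since $2WJ\le1$, we have $J\le kJ<N$, and so $\zeta\le3N\sqrt{\tau_0}$. The hypothesis on $\delta$ therefore gives $\delta+2\zeta<0.1$. By the trace formula in (1),

$$\mathcal E\le\frac{2NW-k(1-\tau)}{2W}\le N(\epsilon+\tau_0).$$

Case (c) gives the conclusion with $\kappa_2=15$, again without the factor $K$.

Our explicit exponent $C_2$ is not the optimal one. Nothing is lost by this: [DW] asserts only that some exponent exists, and the deduction above works for every valid exponent.
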